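\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\AG}{\mathbf{AG}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[Total diameter inequalities]{An elementary proof of the total diameter inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghomi and Howard showed that the total diameter of a closed $m$-dimensional submanifold of $\R^n$ with antipodal symmetry is at least twice its area, and at least $2(m+1)$ times its area in the centrally symmetric and convex cases. Their proof rests on the rigidity theorems of Pogorelov and Sen$'$kin. We give a short self-contained proof of both inequalities and their equality cases. The rigidity that is needed is derived from the first variation of arc length and an integration by parts in the plane.
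\end{abstract}

\maketitle

\section{Introduction}

Sharp upper bounds for integrals of chord lengths play a basic role in the study of knot energies \cite{abrams}. Ghomi and Howard \cite{GH} found sharp lower bounds, in every dimension and codimension, in terms of an area modeled on that of Banchoff and Pohl \cite{BP}. Our purpose is to simplify the proof of their result.

Let $M$ be a closed Riemannian manifold of dimension $m\geq1$ with \emph{antipodal symmetry}, that is, with an isometric involution $p\mapsto p^*$ which has no fixed points. Let $\AG$ be the space of affine subspaces of dimension $n-m-1$ in $\R^n$. Its invariant measure $d\lambda$ is normalized so that Crofton's formula \eqref{eq:crofton} below holds. The \emph{total diameter} and the \emph{area} of a $\C^1$ map $f\colon M\to\R^n$ are
$$
TD(f):=\int_M\|f(p)-f(p^*)\|\,dp,\qquad A(f):=\int_{\AG}w_2(f,\lambda)\,d\lambda .
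$$
Here $w_2(f,\lambda)\in\{0,1\}$ is found by projecting $\R^n$ along $\lambda$ onto $\R^{m+1}$, and taking the mod $2$ winding number of the projection of $f$ about the image of $\lambda$. We call $f$ \emph{centrally symmetric} if $f(p)+f(p^*)$ is constant. We call it \emph{convex} if it embeds $M$ onto the boundary of a convex body in an affine subspace of dimension $m+1$, and a \emph{sphere} if that body is a ball.

\begin{thm}[Ghomi--Howard \cite{GH}]\label{thm:main}
Every $\C^1$ isometric immersion $f\colon M\to\R^n$ satisfies
\begin{equation}\label{eq:1}
TD(f)\geq 2A(f),
\end{equation}
with equality exactly when $f(p)=f(p^*)$ for all $p$. If $f$ is centrally symmetric or convex, then
\begin{equation}\label{eq:2}
TD(f)\geq 2(m+1)A(f),
\end{equation}
with equality exactly when $f$ is a sphere.
\end{thm}

In Section \ref{sec:filling} we note that $A(f)$ is at most the volume of any manifold which spans $f$, and we find what equality implies. The chords $f(p)f(p^*)$ sweep out such a manifold. Bounding its volume gives \eqref{eq:1} in Section \ref{sec:general}, the symmetric case of \eqref{eq:2} in Section \ref{sec:symmetric}, and the case of convex curves in Section \ref{sec:convex}, each in a few lines.

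The deep part of the theorem is the convex case with $m\geq2$, where $f$ turns out to be centrally symmetric. The proof in \cite{GH}, which is the only earlier one we know, obtains this by quoting the rigidity theorems of Pogorelov \cite{pogorelov} and Sen$'$kin \cite{senkin}. The short proofs of rigidity by integral formulas, such as \cite{GS}, are not available here, since they need second derivatives and positive curvature. The main simplification of this paper is to replace those theorems by a direct argument of about two pages, given in Section \ref{sec:rigid}. Apart from basic analysis and geometry, we quote only the two textbook formulas \eqref{eq:crofton} and \eqref{eq:parity}.

\begin{note}[Relation to the original proof]
The map which parametrizes the chords and the bound for its Jacobian come from \cite{GH}. So do the observation that this Jacobian changes sign for convex curves, and the passage from rigidity to central symmetry. Regarding the chords as a manifold with boundary $M$ removes the homotopy and covering argument of \cite{GH}. The second half of Lemma \ref{lem:filling} also supplies a step which is omitted there: constancy of $\|f\|$ does not by itself make $f$ a sphere, because of higher codimension and multiple coverings.
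\end{note}

\begin{note}[Historical background]
The plan of Section \ref{sec:rigid} is due to Sen$'$kin \cite{senkin}, whose work we know through Borisenko's account \cite{borisenko}. Given two isometric hypersurfaces $f$ and $f^*$, he brings them into contact, and shows that $f+f^*$ is convex near the contact point. He then applies to $f-f^*$ a theorem of Pogorelov on infinitesimal bendings of general convex surfaces, in which flat regions form an exception. Lemma \ref{lem:touch} is a version of his first step, and we claim no novelty for it. In place of the other steps we exhibit two convex functions with the same Hessian determinant. This needs no theory of bendings and no special treatment of flat regions.

The individual tools are classical. Lemma \ref{lem:BF} refines the Busemann--Feller lemma \cite{BF}. Lemma \ref{lem:compare} combines Alexandrov's comparison principle \cite{gutierrez} with Iwaniec's very weak Hessian, see \cite{LP}. The coordinates \eqref{eq:chart} come from the projective invariance of infinitesimal bendings, due to Darboux and Sauer. Our concavity argument along geodesics is a variant of Liberman's lemma \cite{liberman}, which Pogorelov used in a similar way for $f+f^*$.
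\end{note}

\section{A Filling Lemma}\label{sec:filling}

A \emph{filling} of $f$ is a $\C^1$ extension $F\colon W\to\R^n$ of $f$ to a compact manifold $W$ with boundary $M$. Its volume $\vol(F)$ is the integral of its Jacobian. Let $N(\lambda)$ be the number of points in $F^{-1}(\lambda)$. Then
\begin{gather}
\int_{\AG}N(\lambda)\,d\lambda=\vol(F),\label{eq:crofton}\\
N(\lambda)\equiv w_2(f,\lambda)\pmod 2\quad\text{for almost every $\lambda$.}\label{eq:parity}
\end{gather}
The first is Crofton's formula \cite[p.~245]{santalo}, that is, the area formula averaged over the projections of $F$ to $\R^{m+1}$. The second is the standard count of the preimages of a regular value \cite[Ch.~2, Sec.~5]{GP}, applied to these projections, together with Sard's theorem. Let $W_0$ be the set of interior points of $W$ where $dF$ has rank $m+1$.

\begin{lem}\label{lem:filling}
Every filling satisfies $A(f)\leq\vol(F)$. If equality holds, then $F$ maps $W_0$ injectively into an affine subspace of dimension $m+1$.
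\end{lem}

\begin{proof}
By \eqref{eq:parity}, $w_2\leq N$ almost everywhere, so \eqref{eq:crofton} gives the inequality. If equality holds, then $N\leq1$ almost everywhere. Since transversal intersections survive perturbations, no $\lambda$ meets $F$ transversally at two points $x,x'\in W_0$. Thus $F(x)\neq F(x')$ for $x\neq x'$, as we see by passing a generic $\lambda$ through $F(x)$. Similarly, with $E_x:=dF(T_xW)$, we have
$$
F(x')-F(x)\in E_x\cup E_{x'},
$$
because a vector outside both subspaces lies in a common complement of them.

Suppose that $F(x')-F(x)\notin E_x$. This remains true when $x$ is perturbed, so $F$ maps a neighborhood of $x$ into $F(x')+E_{x'}$. But then $E_x=E_{x'}$, which contradicts the last display. Hence $F(W_0)\subset F(x)+E_x$.
\end{proof}

\section{Proof of \eqref{eq:1}}\label{sec:general}

Put $f^*(p):=f(p^*)$, which is again an isometric immersion, and let
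$$
c:=\frac{f+f^*}2,\qquad g:=\frac{f-f^*}2,\qquad F(p,t):=c(p)+t\,g(p),\quad -1\leq t\leq 1 .
$$
Then $TD(f)=2\int_M\|g\|$. The map $F$ is invariant under the free involution $(p,t)\mapsto(p^*,-t)$ of $M\times[-1,1]$. The quotient is a manifold $W$ with boundary $M$, on which $F$ is a filling of $f$. So if $J$ denotes the Jacobian of $F$, Lemma \ref{lem:filling} gives
\begin{equation}\label{eq:area}
2A(f)\leq\int_M\int_{-1}^1J(p,t)\,dt\,dp .
\end{equation}
For an orthonormal basis $e_j$ of $T_pM$, Hadamard's inequality yields
\begin{equation}\label{eq:J}
J\leq\|g\|\prod_{j=1}^m\Big\|\frac{1+t}2\,df(e_j)+\frac{1-t}2\,df^*(e_j)\Big\|\leq\|g\| .
\end{equation}
This proves \eqref{eq:1}, and shows that both sides vanish when $g\equiv0$.

Conversely, equality in \eqref{eq:1} forces equality in \eqref{eq:area} and \eqref{eq:J}. Wherever $g\neq0$ we then have $df=df^*$ (take $t=0$) and $\la g,df\ra=0$ (take $t=1$). So if $g\not\equiv0$, then $g$ is a nonzero constant on some component $M'$ of $M$, and $f(M')$ lies in a hyperplane orthogonal to $g$. Since $J>0$ on $M'\times[-1,1]$, Lemma \ref{lem:filling} shows that $f(M')$ also lies in an $(m+1)$-dimensional affine subspace parallel to $g$. Thus the closed $m$-manifold $M'$ is immersed in $\R^m$, which is impossible.

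\section{Proof of \eqref{eq:2} for Centrally Symmetric Immersions}\label{sec:symmetric}

After a translation $c=0$, so that $g=f$ and $F=tf$. Now \eqref{eq:J} gives $J\leq|t|^m\|f\|$, and by \eqref{eq:area}
$$
2A(f)\leq\frac{2}{m+1}\int_M\|f\|=\frac{TD(f)}{m+1}.
$$
Suppose that equality holds. Then $J=|t|^m\|f\|$, so $\la f,df\ra=0$. Hence $\|f\|$ is locally constant, and it is positive since $f$ is an immersion. Thus $M\times(0,1)\subset W_0$. By Lemma \ref{lem:filling}, $f/\|f\|$ is an injective immersion into the unit sphere of a linear subspace of dimension $m+1$. Each component of $M$ covers that unit sphere. So $M$ is connected and $f$ is a sphere.

Conversely, let $f$ be a sphere which bounds a ball $B$ of radius $r$ about the origin. Then $f(p)\mapsto f(p^*)$ is the restriction of an orthogonal involution without the eigenvalue $1$, so $f^*=-f$. Also $A(f)=\vol(B)$, by \eqref{eq:crofton} and \eqref{eq:parity} applied to $B$. Hence $TD(f)=2r\vol(\partial B)=2(m+1)A(f)$.

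\section{Proof of \eqref{eq:2} for Convex Embeddings}\label{sec:convex}

Now let $f$ embed $M$ onto the boundary of a convex body $K\subset\R^{m+1}\subset\R^n$.

\subsection{Hypersurfaces ($m\geq2$)}
The following fact is proved in Section \ref{sec:rigid}.

\begin{lem}\label{lem:rigid}
If $m\geq2$, then any two $\C^1$ convex isometric embeddings $f,f^*\colon M\to\R^{m+1}$ satisfy $\|f(x)-f(q)\|=\|f^*(x)-f^*(q)\|$ for all $x,q\in M$.
\end{lem}

So some isometry of $\R^{m+1}$ sends $f(p)$ to $f(p^*)$ for every $p$. It fixes all the midpoints $c(p)\in K$. If two of these were distinct, it would fix the line through them pointwise, and so would fix a point of $\partial K$. This is impossible since $f(p)\neq f(p^*)$. Thus $c$ is constant, and Section \ref{sec:symmetric} applies.

\subsection{Curves ($m=1$)}
Here $M=\R/L\Z$ and $p^*=p+L/2$. We have
$$
J(p,t)=\Big|\frac{1+t}2\,a+\frac{1-t}2\,b\Big|,\qquad a:=\det\big(f'(p),g(p)\big),\quad b:=\det\big(f'(p^*),g(p)\big).
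$$
The two arcs from $f(p)$ to $f(p^*)$ have the same length, so neither is straight. Hence the chord between these points passes through the interior of $K$. The curve therefore crosses the line of the chord transversally, in opposite directions at the two ends, which means that $ab<0$.

So the region under the graph of $J(p,\cdot)$ consists of two triangles. Their heights $|a|$, $|b|$ are at most $\|g\|$, and their bases are positive with sum $2$. Thus $\int_{-1}^1J\,dt\leq\|g\|$, and \eqref{eq:area} gives $4A(f)\leq TD(f)$. Equality forces $|a|=|b|=\|g\|$. Then the unit vectors $f'(p)$ and $f'(p^*)$ are orthogonal to $g(p)$, and are opposite since $ab<0$. So $c$ is constant, and Section \ref{sec:symmetric} applies again.

\section{Proof of the Rigidity Lemma}\label{sec:rigid}

It remains to prove Lemma \ref{lem:rigid}. Let $K$, $K^*$ be the bodies bounded by $f$, $f^*$, let $\nu$, $\nu^*$ be the outward unit normals, and let $\dist$ be the distance in $M$. The first lemma applies to $f^*$ as well as to $f$.

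\begin{lem}\label{lem:BF}
For $t\geq0$, any path from $f(q)+t\nu(q)$ to $f(x)$ which avoids the interior of $K$ has length at least $\sqrt{\dist(q,x)^2+t^2}$.
\end{lem}

\begin{proof}
The nearest point projection $\pi$ onto $K$ satisfies $\la P-\pi P,\pi P-\pi Q\ra\geq0$ for all points $P$, $Q$. Adding the same inequality with $P$ and $Q$ exchanged shows that $P\mapsto(\pi P,P-\pi P)$ is $1$-Lipschitz. Along the path, the first component runs in $\partial K$ from $f(q)$ to $f(x)$, so has length at least $\dist(q,x)$. The second runs from $t\nu(q)$ to $0$, so has length at least $t$. Now apply Minkowski's inequality.
\end{proof}

\begin{lem}\label{lem:touch}
Suppose that $\|f^*(x_0)-f^*(q)\|<\|f(x_0)-f(q)\|$ for some $x_0,q\in M$. Then, after $f$ and $f^*$ are moved by suitable isometries of $\R^{m+1}$, there is a point $p$ at which
$$
f=f^*,\qquad df=df^*,\qquad \nu=\nu^*,\qquad \la f,\nu\ra>0,
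$$
while $\|f\|<\|f^*\|$ at all other points near $p$.
\end{lem}

\begin{proof}
For $t\geq0$ put $a:=f(q)$, $b_t:=f^*(q)+t\nu^*(q)$, and
$$
\delta(t):=\min_{x\in M}\big(\|f^*(x)-b_t\|-\|f(x)-a\|\big).
$$
This function is continuous, negative at $0$, and tends to $\infty$. So it has a largest zero $t_0>0$. Call $x$ \emph{visible} from $b_t$ if $\la f^*(x)-b_t,\nu^*(x)\ra\leq0$. In that case the segment from $b_t$ to $f^*(x)$ avoids the interior of $K^*$. Since $\|f(x)-a\|\leq\dist(q,x)$, Lemma \ref{lem:BF} shows that for $t\geq t_0$ every visible $x$ satisfies
$$
\|f^*(x)-b_t\|-\|f(x)-a\|\geq\varepsilon:=\sqrt{D^2+t_0^2}-D>0,
$$
where $D$ is the diameter of $M$.

Fix $t>t_0$ with $0<\delta(t)<\varepsilon$, and let $p$ realize the minimum $\delta(t)$. Then $p$ is not visible. In particular $p\neq q$, so the segment from $b_t$ to $f^*(p)$ is longer than $\delta(t)$. Let $b$ be its point at distance $\delta(t)$ from $b_t$. Then $\la f^*(p)-b,\nu^*(p)\ra>0$, and for all $x$
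$$
\|f^*(x)-b\|\geq\|f^*(x)-b_t\|-\delta(t)\geq\|f(x)-a\|,
$$
with equality at $p$. The first inequality is strict unless $f^*(x)$ lies on the line through $b_t$ and $b$, which is transversal to $\partial K^*$ at $f^*(p)$. So it is strict for all $x\neq p$ near $p$.

Translate $f$ and $f^*$ so that $a=b=0$. Then $\|f\|^2-\|f^*\|^2$ vanishes to first order at $p$, so $\la f,df\ra=\la f^*,df^*\ra$ there. As $f(p)$ and $f^*(p)$ have equal lengths, their normal components agree up to sign. That of $f^*(p)$ is positive, and that of $f(p)$ is nonnegative since $a\in K$, so they are equal. Finally, apply to $f^*$ the orthogonal map which takes $df^*_p$ to $df_p$ and $\nu^*(p)$ to $\nu(p)$.
\end{proof}

The next lemma is the only place where $m\geq2$ is used. Products of differentials denote quadratic forms.

\begin{lem}\label{lem:compare}
Let $\alpha$, $\beta$ be convex $\C^1$ functions of $y$ in an open ball of $\R^m$, $m\geq2$. If $d\alpha^2-d\beta^2=\la dy,dv\ra$ for some $\C^1$ vector field $v$, then $\alpha-\beta$ has no strict local maximum.
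\end{lem}

\begin{proof}
Suppose that it has one. Restricting to a plane through that point, and projecting $v$ to this plane, we may assume that $m=2$. Choose a small closed disk $B$ about the point, and constants $\kappa>0$ and $C$, so that $\psi:=\alpha-\beta+\kappa\|y\|^2-C$ is positive at the center and negative on $\partial B$. By mollification, there are smooth convex functions $\alpha_k$, $\beta_k$ which converge to $\alpha$, $\beta$ in $\C^1(B)$. Define $\psi_k$ accordingly, and let $\psi_k^+:=\max(\psi_k,0)$.

Every smooth function $h$ on $B$ satisfies
$$
2\det D^2h=2\,\partial_1\partial_2(\partial_1h\,\partial_2h)-\partial_2^2\big((\partial_1h)^2\big)-\partial_1^2\big((\partial_2h)^2\big).
$$
The right side is a linear differential operator applied to the form $dh^2$. It sends $\la dy,dv\ra$ to the distribution
$\partial_1\partial_2(\partial_1v_2+\partial_2v_1)-\partial_2^2\partial_1v_1-\partial_1^2\partial_2v_2=0$.
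Hence $\det D^2\alpha_k$ and $\det D^2\beta_k$ converge to the same distribution in the interior of $B$. Being nonnegative, they have locally bounded mass and converge weakly as measures. The functions $\psi_k^+$ converge uniformly, and for large $k$ vanish on a fixed neighborhood of $\partial B$. So
$$
I_k:=\int_B\psi_k^+\,(\det D^2\alpha_k-\det D^2\beta_k)\to0 .
$$
Now let $P:=D^2(\alpha_k+\kappa\|y\|^2)$ and $Q:=D^2\beta_k$. The cofactor matrix $S:=\cof(P+Q)$ is positive semidefinite and divergence free, and $2(\det P-\det Q)=\div(S\nabla\psi_k)$. Since $\det P\geq\det D^2\alpha_k+4\kappa^2$, integration by parts gives
$$
I_k+4\kappa^2\int_B\psi_k^+\leq\int_B\psi_k^+(\det P-\det Q)=-\frac12\int_{\{\psi_k>0\}}\la S\nabla\psi_k,\nabla\psi_k\ra\leq0 .
$$
In the limit $\int_B\psi^+\leq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
Suppose that the lemma fails. After exchanging $f$ and $f^*$ if necessary, we may place them as in Lemma \ref{lem:touch}. Rotate and rescale so that $\nu(p)=e:=(0,\dots,0,1)$ and $\la f(p),e\ra=1/4$. Near $p$, define $y,v\in\R^m$ and $z,v_0\in\R$ by
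\begin{equation}\label{eq:chart}
f+f^*=z\,(y,1),\qquad f-f^*=z\,(v,v_0).
\end{equation}
At $p$ we have $z=1/2$, $dz=0$, and $(dy,0)=4\,df$. So $y$ is a $\C^1$ chart of $M$ near $p$. Put
$$
u:=\|f\|^2-\|f^*\|^2,\qquad\alpha:=\frac{1+u}z,\qquad\beta:=\frac{1-u}z .
$$
Then $\alpha-\beta=2u/z$ has a strict local maximum at $p$. We obtain a contradiction by checking the hypotheses of Lemma \ref{lem:compare} in the chart $y$.

First, $\la(y,1),(v,v_0)\ra=u/z^2$. Since $\|df\|^2=\|df^*\|^2$, differentiating \eqref{eq:chart} gives
\begin{align*}
0=\la d(f+f^*),d(f-f^*)\ra&=z^2\la dy,dv\ra+z\,dz\,d(u/z^2)+(u/z^2)\,dz^2\\
&=z^2\la dy,dv\ra+dz\,d(u/z).
\end{align*}
Therefore $d\alpha^2-d\beta^2=4\,d(1/z)\,d(u/z)=\la dy,d(4v)\ra$, as required.

Next we show that $\alpha$ is a convex function of $y$ near $p$. For $x$ near $p$, write the affine function tangent to $\alpha$ at $x$ as $y\mapsto\la(y,1),\xi_x\ra$. The vector $\xi_x\in\R^{m+1}$ depends continuously on $x$, and $\xi_p=2e$. The function
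$$
w:=z\big(\la(y,1),\xi_x\ra-\alpha\big)=\la f+f^*,\xi_x\ra-u-1
$$
vanishes to first order at $x$, and we need to prove that $w\leq0$. Note that
$$
dw=\la X,df\ra+\la X^*,df^*\ra,\qquad\text{where}\quad X:=\xi_x-2f,\quad X^*:=\xi_x+2f^*.
$$
For $x=p$, the values of $\la X,\nu\ra$ and $\la X^*,\nu^*\ra$ at $p$ are $3/2$ and $5/2$. So $p$ has a neighborhood $U$ on which both are positive whenever $x\in U$. Take a ball $B$ about $p$ in the chart $y$, so small that minimizing geodesics between its points stay in $U$.

Let $x\in B$, and let $\gamma\colon[0,\ell]\to U$ be a unit speed minimizing geodesic from $x$ to another point of $B$. Restrict all functions to $\gamma$, and let $\eta\geq0$ be smooth with compact support in $(0,\ell)$. For $\tau\geq0$, each point of the path $f+\tau\eta X$ lies on or beyond a tangent hyperplane of $K$. By Lemma \ref{lem:BF} with $t=0$, this path has length at least $\ell$, which is its length when $\tau=0$. The same holds for $f^*+\tau\eta X^*$. Adding the derivatives of the two lengths at $\tau=0$, we get
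$$
0\leq\int_0^\ell\la f',(\eta X)'\ra+\la (f^*)',(\eta X^*)'\ra=\int_0^\ell(\eta'w'-2\eta+2\eta)=\int_0^\ell\eta'w' .
$$
Since $\eta$ is arbitrary, $w$ is concave along $\gamma$. As $w(0)=w'(0)=0$, it follows that $w(\ell)\leq0$. So on $B$ the function $\alpha$ lies above all its tangent planes, and is convex. Exchanging $f$ and $f^*$ in this argument shows that $\beta$ is also convex near $p$. This completes the proof of Lemma \ref{lem:rigid}, and of Theorem \ref{thm:main}.
\end{proof}

\end{document}
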